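# Exact finite-size scaling of the excess energy in a spin-1 chain quenched through its BKT point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a spin-1 XY chain whose single-ion anisotropy is lowered at a constant rate $1/\tau$, from the gapped phase onto a line of Berezinskii–Kosterlitz–Thouless points. For a long ring of $L$ sites we obtain in closed form the final population of every low-lying level, and hence the excess energy, over the whole crossover between the thermodynamic and adiabatic limits. A conformal multiplet of level $h$ and spin $j$ has weight $x^{2h}(x^{-j}+\dots+x^{j})$, where $x=e^{-\tau/\tau^*}$ and $\tau^*\propto L\ln^2L$. This is not a Gibbs distribution. In the thermodynamic limit the excess energy decays as $\tau^{-2}\ln^4\tau$, so the exponent $1.28$ reported earlier is an effective one. The derivation combines the standard low-energy field theory with an exact statement about a time-dependent integrable circuit, which we prove.

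## 1. Introduction

Cold atoms in optical lattices can be driven coherently across a quantum phase transition, and the excitations left behind can be measured [1]. For an isolated critical point, the Kibble–Zurek (KZ) argument gives their scaling with the quench time [2, 3]. Populations and finite-size scaling functions are harder to obtain. They are known mostly for models that reduce to independent modes.

Canovi, Rossini, Fazio and Santoro [4] simulated a case with no such reduction: a spin-1 chain driven onto a line of Berezinskii–Kosterlitz–Thouless (BKT) points. They found an excess energy $E_{\rm exc}\sim\tau^{-\alpha}$ up to a size-dependent time $\tau^*$, and extrapolated $\alpha$ to about $1.28$. They attributed this value to the participation of many low-lying levels. The populations of those levels and the dependence of $\tau^*$ on the size were left open.

Dziarmaga and Zurek later argued that the essential singularity of a BKT transition produces slowly drifting effective exponents [5], and Bose–Hubbard simulations support this picture [6]. These works give scaling estimates, without amplitudes or a crossover function. Ramps that stay inside a Luttinger liquid are understood by bosonization and linear response [7], and ramps of the sine-Gordon model by perturbation theory and at its free points [8].

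A separate line of work concerns integrable time-dependent Hamiltonians [9]. Li, Chernyak and Sinitsyn found exact populations, and a quantum-group structure, for a pairing model with all-to-all coupling proportional to $1/t$ [10]. Field theories can remain integrable when their couplings follow the renormalization-group flow [11]. Pasnoori reduced the SU(2) Gross–Neveu model with such a coupling to quantum Knizhnik–Zamolodchikov equations, and found an instantaneous gap that closes exponentially [12]. To our knowledge, the final populations of that model have not been computed.

Here we compute them, and show that they solve the problem of [4] on a ring in the scaling limit. The main results are equations (11)–(13). The lattice statement on which they rest is proved in full. The passage to the spin chain is a field-theoretical derivation, not a rigorous one, and its two assumptions are stated in section 3.

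Section 2 recalls the model and its continuum limit. Section 3 defines the quench and the method. Section 4 contains the results and an independent check, and section 5 concludes. The proof is in the appendix.

## 2. The model

We set $\hbar=1$ and consider, on a ring of $L$ sites,

$$\mathcal H=-\frac12\sum_i\left(S_i^+S_{i+1}^-+{\rm h.c.}\right)+D\sum_i(S_i^z)^2 .\tag{1}$$

The chain is gapped for $D>D_c$ and critical for $0\le D\le D_c$. Recent estimates give $D_c\approx0.35$ [13].

For every $D$ the bulk Hamiltonian has a hidden SU(2) symmetry [14]. This confines the renormalization-group flow to a BKT separatrix [13]. The low-energy theory is therefore the SU(2) Thirring model, which is the spin sector of the chiral Gross–Neveu model [15]:

$$H=H_0+2\pi v\,g\int_0^L dr\;\mathbf J\cdot\bar{\mathbf J},\qquad \frac{dg}{d\ln\ell}=g^2+O(g^3).\tag{2}$$

Here $H_0$ is the SU(2)$_1$ Wess–Zumino–Witten Hamiltonian with velocity $v$, $\mathbf J$ and $\bar{\mathbf J}$ are its chiral currents, and $\ell$ is the length scale. Near $D_c$ the bare coupling is $g\simeq(D-D_c)/b$, with a nonuniversal constant $b>0$. The gap is [13]

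$$\Delta\propto (D-D_c)^{1/2}\,e^{-b/(D-D_c)} .\tag{3}$$

This differs from the generic BKT form $e^{-b/\sqrt{D-D_c}}$ assumed in [4].

At $g=0$, the zero-magnetization states of the ring are those of a compact boson with integer winding number. They lie in the product of two SU(2)$_1$ vacuum modules, one for each chirality. Each module has the character [16]

$${\rm Tr}\;y^{L_0}x^{S^z}=\frac{\sum_{m\in\mathbb Z}y^{m^2}x^m}{\prod_{k\ge1}(1-y^k)},\tag{4}$$

where $L_0$ counts the level and $\mathbf S=\int dr\,\mathbf J$.

The quench conserves momentum and the total spin $\mathbf S+\bar{\mathbf S}$, and both vanish initially. The two chiralities thus have the same level $h=0,1,2,\dots$ and the same spin $j$. The excitation energy of such a state is $4\pi vh/L$.

## 3. Adiabatic dynamics

As in [4], the chain starts in its ground state and is driven by

$$D(t)=D_{\rm in}-t/\tau$$

from $D_{\rm in}>D_c$ down to $D_{\rm fin}\in[0,D_c)$. Let $W$ be the final energy measured from the final ground state. The normalized excess energy of [4] is $E_{\rm exc}=W/(Le_{\rm imp})$, where $e_{\rm imp}$ is the excess energy per site after a sudden quench. We write $v_c$ and $v_f$ for the velocities at $D_c$ and $D_{\rm fin}$.

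To treat (2) at strong coupling we use its light-cone regularization [17, 18]. Take an even number $n$ of right-moving spins $\frac12$, called $A_l$, and $n$ left-moving ones, called $B_l$. They start on the ring in the order $B_1A_1B_2A_2\dots B_nA_n$. In layer $k$ of the circuit, each $A_l$ passes $B_{l+k}$ (indices modulo $n$), and the pair is acted on by

$$R(\theta)=\frac{\theta-i\mathsf P}{\theta-i}=1+\frac{i\left(\frac12-2\,\mathbf s_A\cdot\mathbf s_B\right)}{\theta-i},\tag{5}$$

where $\mathsf P$ exchanges the two spins. A layer lasts a time $L/2nv$.

For constant large $\theta$, the circuit regularizes (2) with $g=2/\pi\theta$ and $\Delta\propto(nv/L)\,e^{-\pi\theta/2}$. We let $\theta$ grow linearly, taking $\theta=\theta_0+kp/n$ in layer $k$, with $p>0$. The gap then closes exponentially:

$$\Delta(t)\propto e^{-at},\qquad a=\frac{\pi p v}{L}.\tag{6}$$

This is the integrable time dependence of [12].

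We make two assumptions, both customary in this field.

1. The theory (2), with a time-dependent coupling, describes the slow dynamics of (1). Adiabatic perturbation theory applies when the relevant gaps are large compared with the rates of change.
2. As $n\to\infty$, the circuit reproduces this theory level by level, for complex as well as real time. In particular, the band-edge modes of the lattice decouple and can be kept in their vacuum, which is a spin singlet.

## 4. Results

We first show that the linear quench reduces to (6). We then solve that problem and extract the excess energy.

### 4.1 Dynamical gap

We take $L,\tau\to\infty$ with $\tau/\tau^*$ fixed, where

$$\tau^*=\frac{L\ln^2L}{2\pi^2\,b\,v_c}.\tag{7}$$

Measure time from the instant at which $\Delta=v_c/L$. At that instant $D-D_c\simeq b/\ln L$, and (3) gives

$$a\equiv-\partial_t\ln\Delta\simeq\frac{\ln^2L}{b\tau},\qquad \frac{|\partial_t^2\ln\Delta|}{a^2}\simeq\frac{2}{\ln L}.\tag{8}$$

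Thus $aL/v_c$ stays fixed in the limit. Choose $\kappa$ with $1\ll\kappa\ll\sqrt{\ln L}$, and divide the quench into three stages.

*Before $t=-\kappa/a$.* The gap exceeds its relative rate of change by a factor of at least order $e^\kappa$. The evolution is adiabatic.

*For $|t|<\kappa/a$.* By (8), $\ln\Delta$ is linear in $t$ up to $O(\kappa^2/\ln L)$. The velocity tends to $v_c$ and irrelevant operators drop out. Since (2) has only one scale, the dynamics is that of (6).

*After $t=\kappa/a$.* The running coupling at scale $L$ is, to one loop,

$$g_L=\frac{D-D_c}{b-(D-D_c)\ln L}.$$

It starts near $1/\kappa$ and stays small along the entire critical line. The low-lying spectrum therefore consists of narrow bands, labelled by $h$ and separated by $4\pi v/L$. The adiabatic parameter for transitions between bands, $L|\dot g_L|/v$, is at most of order $\kappa^{-2}$. A change of $v$ only rescales $H_0$. Hence $h$ is conserved, and

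$$W=\frac{4\pi v_f}{L}\,\langle h\rangle .\tag{9}$$

The jumps of $\dot D$ at the two ends of the ramp add at most $O(L\ln L/\tau^2)$ to $W$ [7, 8]. This is smaller than (9) by a factor of order $\ln^{-3}L$.

It remains to find the distribution of $h$ produced by (6).

### 4.2 Populations of the excited levels

The Schrödinger equation is analytic in $t$, so we may solve it along a horizontal line in the complex plane.

In the far past, the amplitude of an excitation relative to the vacuum carries a factor $\exp(iC\Delta(t)/a)$ with $C>0$. For $0<{\rm Im}\,t<\pi/a$ we have ${\rm Im}\,\Delta<0$, so forward evolution damps all such terms. Evolution from the far past along any line in this strip therefore selects the continuation of the state that starts in the adiabatic ground state.

We choose the middle line, ${\rm Im}\,t=\pi/2a$. By (6), it corresponds to ${\rm Im}\,\theta=1$ in the circuit. At $\theta=i$ the numerator of (5) is proportional to the singlet projector, so a layer has rank one. Its vacuum is then known exactly: it is the product of singlets on the pairs $(B_l,A_l)$.

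We thus start from this product state, set $\theta_0=i$, and apply the layers $k=1,\dots,2Nn$. Let $\Psi_N$ be the normalized result, which is a total singlet. Decompose each species of spins as $\bigoplus_jV_j\otimes\mathbb C^{2j+1}$, and write

$$\Psi_N=\sum_jX_j\otimes|0_j\rangle .$$

Here $|0_j\rangle$ is the normalized singlet of two spins $j$. We read $X_j\in V_j\otimes V_j$ as a square matrix. The diagonal entries of $X_jX_j^\dagger$ are the probabilities of the multiplets of the $A$ spins.

Define

$$x=e^{-2\pi/p}=e^{-2\pi^2v/aL},\qquad [2j+1]=\sum_{m=-j}^{j}x^m=\frac{\sinh\big((2j+1)\pi/p\big)}{\sinh(\pi/p)} .$$

**Proposition.** *For every $n\ge1$, every $p>0$ and every $j$ that occurs,*

$$\lim_{N\to\infty}X_jX_j^\dagger=\frac{[2j+1]}{[2]^n}\,\mathbb 1_{V_j}.\tag{10}$$

The proof is in the appendix. The relative weights in (10) depend neither on the cutoff $n$ nor on any label of a multiplet other than its spin. By assumption 2, each multiplet of the field theory therefore has weight proportional to $[2j+1]$ on the complex line.

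We now return to real time. At late times $g_L\simeq1/at$. The terms of order $1/t$ that connect different levels oscillate. Within a level, the interaction reduces to $(2\pi vg_L/L)\,\mathbf S\cdot\bar{\mathbf S}$, with $\mathbf S\cdot\bar{\mathbf S}=-j(j+1)$. The terms of order $1/t^2$ are integrable. Up to a factor common to all states, each amplitude thus behaves throughout the strip as

$${\rm const}\times e^{-4\pi i\,vht/L}\;t^{\,2i\,j(j+1)/p}.$$

The shift $t\to t+i\pi/2a$ multiplies its asymptotic modulus by $e^{2\pi^2vh/aL}=x^{-h}$. Real-time weights are therefore the weights on the complex line multiplied by $x^{2h}$.

Real-time evolution is unitary, so these weights must sum to one. Their sum is the character (4) at $y=x^2$, which we evaluate with Gauss's identity

$$\sum_{m\in\mathbb Z}x^{2m^2+m}=\prod_{k\ge1}\frac{1-x^{2k}}{1-x^{2k-1}} .$$

The probability of each multiplet of level $h$ and spin $j$ is then

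$$w_{h,j}=F\,x^{2h}\,[2j+1],\qquad F=\prod_{k\ge1}\left(1-x^{2k-1}\right).\tag{11}$$

Here $F$ is the probability of ending in the ground state. For the spin chain, (7) and (8) give $x=e^{-\tau/\tau^*}$, and the full statistics of the excitation energy $4\pi v_fh/L$ is

$$\langle y^h\rangle=F\;\frac{\sum_m x^{2m^2+m}\,y^{m^2}}{\prod_{k\ge1}(1-x^{2k}y^k)} .\tag{12}$$

For example, the first two excited levels have probabilities $F(x+x^2+x^3)$ and $F(x^3+2x^4+x^5)$.

The factor $x^{2h}$ is a Boltzmann factor for one chirality at temperature $a/2\pi$. The distribution is nevertheless not thermal, because the multiplicity $2j+1$ is replaced by the quantum dimension $[2j+1]$. For slow quenches the difference is exponentially large. The first excited level has probability close to $x$, whereas a Gibbs distribution would give $3x^2$.

### 4.3 Scaling regime

Differentiating (12) at $y=1$ and using (9), we obtain

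$$W=\frac{4\pi v_f}{L}\left[\sum_{k\ge1}\frac{k\,x^{2k}}{1-x^{2k}}+\frac{\sum_m m^2x^{2m^2+m}}{\sum_m x^{2m^2+m}}\right],\qquad x=e^{-\tau/\tau^*}.\tag{13}$$

The bracket is universal. The chain enters only through the equilibrium constants $b$, $v_c$ and $v_f$. The end point $D_{\rm fin}$ enters only through $v_f$.

**Slow quenches.** For $\tau\gg\tau^*$,

$$W\simeq\frac{4\pi v_f}{L}\,e^{-\tau/\tau^*}.$$

The exponent scales as $\tau/(L\ln^2L)$. The Landau–Zener estimate considered in [4] uses $\tau/L^2$, which presupposes an avoided crossing that is absent here.

This exponential eventually falls below the $\tau^{-2}$ contribution from the ends of the ramp. That happens at a time of order $\tau^*$, up to a factor $\ln\ln L$. Equation (7) thus gives the size dependence of the crossover to the $\tau^{-2}$ regime observed in [4].

**Long chains.** Let $\eta=\tau/\tau^*\ll1$. By the modular transformation of the Dedekind function, the first sum in (13) is

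$$\frac{\pi^2}{24\eta^2}-\frac1{4\eta}+\frac1{24}.$$

The second term averages $m^2$ with weight $e^{-2\eta(m+1/4)^2}$. By Poisson summation it equals $1/4\eta+1/16$. Both expressions hold up to terms exponentially small in $1/\eta$. Their sum gives

$$W\simeq\frac{v_f}{v_c}\left[\frac{a^2L}{24\pi v_c}+\frac{\pi v_c}{6L}+\frac{\pi v_c}{4L}\right].\tag{14}$$

The extensive term survives in the thermodynamic limit. There the rate $a$ is evaluated at $\Delta\approx a$, which replaces $\ln L$ by $\ln\tau$ in (8). Hence

$$E_{\rm exc}\simeq\frac{v_f}{24\pi\,b^2v_c^2\,e_{\rm imp}}\;\frac{\ln^4\tau}{\tau^2}.\tag{15}$$

The asymptotic exponent is 2, rather than a fixed number between 1 and 2. The local exponent approaches it from below, as $2-4/\ln\tau$. On a finite ring, the positive $1/L$ terms in (14) lower it further. Both effects go in the direction seen in [4]. Those simulations used open chains of at most 80 sites, far from the limit of large $\ln L$, and we do not claim to reproduce the value $1.28$.

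**Generic BKT points.** The same scaling function applies to the Bose–Hubbard chain at integer filling, for a ramp that stops at the transition. There $\Delta\propto e^{-b/\sqrt\epsilon}$, where $\epsilon$ is the distance from the critical point.

The renormalization-group invariant that measures SU(2) breaking is proportional to $\epsilon$. It is of order $\ln^{-2}L$ during the middle stage of section 4.1, and so vanishes in the limit. Now $a\simeq\ln^3L/(2b^2\tau)$. Equations (12) and (13) therefore hold with $v_f=v_c$ and

$$\tau^*=\frac{L\ln^3L}{4\pi^2b^2v_c}.$$

### 4.4 An independent check

All three terms in the bracket of (14) can be obtained in real time from (2) and (6), without the circuit or assumption 2. We write $v$ for $v_c$.

**First term.** A gap proportional to $e^{-at}$ is equivalent to a constant gap in the metric $e^{-2at}(v^2dt^2-dr^2)$. This is the flat Milne wedge, and the adiabatic ground state is the Minkowski vacuum. At late times the chiral fields see that vacuum through exponential coordinates. As in the familiar free-field case [19], they are then locally thermal at $T=a/2\pi$. On the infinite line the energy density is $\pi T^2/6v=a^2/24\pi v$.

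**Second term.** The ring has the same energy density as the line until correlations have travelled around it. Its ground state is lower by the Casimir energy $\pi v/6L$.

**Third term.** This term is a sensitive test, because it disappears if $[2j+1]$ is replaced by $2j+1$.

Right- and left-movers are created in correlated pairs around $t=0$, within a time of order $1/a\ll L/v$. On the ring, the partners meet again at the times $t_l=lL/2v$, with $l\ge1$. Relative to the infinite line, $\langle\int dr\,\mathbf J\cdot\bar{\mathbf J}\rangle$ therefore has a narrow pulse at each $t_l$.

The average of this quantity over one period $L/2v$ is its zero-mode part, $-\langle\mathbf S^2\rangle/L$. Each pulse thus has area $-\langle\mathbf S^2\rangle/2v$. To leading order, $\langle\mathbf S^2\rangle$ takes its thermal value $3TL/4\pi v$.

The coupling $g=1/at$ is still changing at these times, and it does the additional work

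$$\sum_{l\ge1}2\pi v\,\dot g(t_l)\left(-\frac{\langle\mathbf S^2\rangle}{2v}\right)=\pi\cdot\frac{3aL}{8\pi^2v}\cdot\frac{4v^2}{aL^2}\sum_{l\ge1}\frac1{l^2}=\frac{\pi v}{4L}.$$

This agrees exactly with (14).

## 5. Conclusions

We have solved, in the scaling limit, the many-level problem that arises when the spin-1 chain is driven onto its BKT line. The populations are Boltzmann factors multiplied by quantum dimensions. They give the ground-state probability, the energy statistics and the excess energy as explicit functions of $\tau/\tau^*$, with $\tau^*\propto L\ln^2L$. In the thermodynamic limit the excess energy decays as $\tau^{-2}\ln^4\tau$.

The Proposition is exact, while its application to (1) rests on the assumptions of section 3. Corrections to the scaling limit decay only logarithmically. The finite-size function for open chains remains to be found.

## Appendix. Proof of the Proposition

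We use induction on $n$. Following the idea of [9], we use integrability to reorder the evolution, so that each inductive step becomes a two-level problem.

### A.1 Reordering the gates

Assign a rapidity to each spin and mark a cut on the ring, with these rules:

- When a spin of rapidity $u$ passes its right neighbour of rapidity $u'$, apply $R(u-u')$.
- When a spin crosses the cut to the right, add $p$ to its rapidity. When it crosses to the left, subtract $p$.

The gate (5) obeys the Yang–Baxter equation and $R(\theta)R(-\theta)=1$. The operator associated with a sequence of moves therefore depends only on the initial and final positions on the unrolled ring. This is the compatibility of the quantum Knizhnik–Zamolodchikov equations [20].

Give $B_l$ the rapidity $z_l$ and $A_l$ the rapidity $z_l+i$, where the $z_l$ are real and distinct modulo $p$. Start from singlets on the pairs $(B_l,A_l)$. Move every $A$ around the ring $N$ times to the right, and every $B$ around it $N$ times to the left.

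For $z_l=-lp/n$, the spin $A_l$ meets $B_{l+k}$ with argument $i+kp/n$, so the normalized result is $\Psi_N$. We prove (10) for general $z_l$.

Three facts will be used.

**(a)** Gates between two $A$'s or two $B$'s have real argument and are unitary. Gates between an $A$ and a $B$ have argument $i+s$ with $s$ real and nonzero, so they are finite and invertible. Path independence is an identity between rational functions of the rapidities, so it holds at these values.

**(b)** For large $|s|$, the gate $R(i+s)$ is a unitary multiplied by $1+O(s^{-2})$. For a given pair of spins, successive values of $s$ increase by $p$. All partial products of gates, and their inverses, are therefore bounded uniformly in $N$.

**(c)** A singlet pair $(B,A)$ with rapidities $(z,z+i)$ is transparent. For any third spin $C$, the singlet $|0\rangle$ of the pair satisfies $\mathsf P_{CB}|0\rangle=(1-\mathsf P_{CA})|0\rangle$. Hence

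$$(\theta-i-i\mathsf P_{CA})(\theta-i\mathsf P_{CB})|0\rangle=\big[(\theta-i)^2+1\big]|0\rangle ,$$

and so

$$R_{CA}(\theta-i)\,R_{CB}(\theta)\,|0\rangle=\frac{\theta}{\theta-i}\,|0\rangle .$$

Passing through the pair in either direction only multiplies the state by a scalar. This scalar is finite and nonzero for the arguments that occur below.

### A.2 Reduction to a two-level problem

For $n=1$ the state remains a singlet, and (10) holds. Assume that it holds for $n-1$.

First move $A_n$ and $B_n$ through all of their $N$ turns. By (c), they pass the other pairs without changing the state. They also remain in a singlet when they pass each other. The state is thus unchanged up to a nonzero scalar, while their rapidities become $z_n+i+Np$ and $z_n-Np$.

Now form four groups:

$$1=B_n,\qquad 2=\{B_l\}_{l<n},\qquad 3=\{A_l\}_{l<n},\qquad 4=A_n .$$

Let $\Omega_{12}$ be the scalar product of the total spins of groups 1 and 2, and define the other $\Omega$'s likewise.

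In round $k=1,\dots,N$, move group 3 once around to the right and group 2 once around to the left. Up to $O(1)$, the arguments of the gates in this round are:

- $2kp$ between groups 2 and 3, where each pair of spins crosses twice;
- $(k-N)p$ between groups 1 and 2, and between groups 3 and 4;
- $(k+N)p$ between groups 1 and 3, and between groups 2 and 4.

By (5), the round acts, up to a phase, as

$$\exp\left[-\frac{2i}{p}\left(\frac{\Omega_{23}}{k}+\frac{\Omega_{12}+\Omega_{34}}{k-N}+\frac{\Omega_{13}+\Omega_{24}}{k+N}\right)\right]+O\!\left(k^{-2}+(N-k)^{-2}\right).\tag{A1}$$

Fix a large $k_0$ and split the rounds into three ranges. By (b), the errors below propagate with bounded factors.

**Rounds $k\le k_0$.** We may drop the gates that involve groups 1 and 4, with error $O(k_0/N)$. What remains is the problem for $n-1$ pairs. The state becomes

$$|0_{1/2}\rangle_{14}\otimes\sum_{j'}X'_{j'}\otimes|0_{j'}\rangle_{23}.$$

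By induction, $X'_{j'}X_{j'}'^{\dagger}\to\big([2j'+1]/[2]^{n-1}\big)\mathbb 1$ as $k_0\to\infty$.

**Rounds $k>N-k_0$.** We may drop all gates between an $A$ and a $B$, with error $O(k_0/N)$. The remaining gates are SU(2)-invariant unitaries that act on the $A$'s and the $B$'s separately. They only conjugate $X_jX_j^\dagger$ by a unitary, so they do not affect (10).

**The remaining rounds.** With error $O(1/k_0)$, the product of the operators (A1) is the solution of a differential equation in $\xi=k/N$. It acts only on the total spins of the four groups, which are $(\frac12,j',j',\frac12)$ and are coupled to a singlet.

On this singlet space, $\Omega_{12}=\Omega_{34}$ and $\Omega_{13}=\Omega_{24}$, and $\Omega_{12}+\Omega_{13}+\Omega_{23}$ is a constant. Set $\chi=4\xi/(1+\xi)^2$, so that $1-\chi=(1-\xi)^2/(1+\xi)^2$. Up to a phase, the equation becomes

$$\frac{d\psi}{d\chi}=-\frac{2i}{p}\left(\frac{\Omega_{23}}{\chi}+\frac{\Omega_{12}}{\chi-1}\right)\psi .\tag{A2}$$

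As $N\to\infty$, the range of $\chi$ tends to $(0,1)$. The initial state is the eigenvector of $\Omega_{23}$ in which groups 2 and 3 have total spin zero. The final eigenvectors of $\Omega_{12}$ are labelled by the total spin $j=j'\pm\frac12$ of all the $B$'s.

### A.3 Solution of the two-level problem

Let $\varphi_{j'j}$ be the amplitude from the initial state to the final state $j$. If $j'=0$, the space is one-dimensional and $|\varphi_{0,1/2}|=1$.

Otherwise the space is two-dimensional. Write $d=2j'+1$ and $\mu=\pi/p$, and drop the traces of the $\Omega$'s, which contribute only phases. The eigenvalues are then $\pm\frac12$ for $\Omega_{23}$, and $\pm d/4$ for both $\Omega_{12}$ and $\Omega_{13}$.

Transport along the real interval $(0,1)$ is unitary. The monodromies of (A2) around $0$ and $1$, based at a point of this interval, therefore have the form

$$\mathcal M_0=e^{2\mu\,\mathbf e_0\cdot\boldsymbol\sigma},\qquad \mathcal M_1=e^{d\mu\,\mathbf e_1\cdot\boldsymbol\sigma}.$$

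Here $\boldsymbol\sigma$ are the Pauli matrices. The real unit vectors $\mathbf e_0$ and $\mathbf e_1$ are the Bloch vectors of the upper eigenstates at the two ends, transported to the base point.

The product of the two monodromies is the monodromy around a large circle. It is governed by $\Omega_{23}+\Omega_{12}=-\Omega_{13}$, so its eigenvalues are $e^{\pm d\mu}$. Taking half the trace gives

$$\cosh d\mu=\cosh2\mu\,\cosh d\mu+\mathbf e_0\cdot\mathbf e_1\,\sinh2\mu\,\sinh d\mu ,$$

so that $\mathbf e_0\cdot\mathbf e_1=-\tanh\mu\,\coth d\mu$.

The initial state is the lower eigenstate of $\Omega_{23}$, with Bloch vector $-\mathbf e_0$. For $j=j'\pm\frac12$ we therefore have

$$|\varphi_{j'j}|^2=\frac{1\pm\tanh\mu\,\coth d\mu}{2}=\frac{\sinh\big((d\pm1)\mu\big)}{2\cosh\mu\,\sinh d\mu}=\frac{[2j+1]}{[2]\,[2j'+1]}.\tag{A3}$$

The same formula covers $j'=0$. It is an instance of the known relation between the Knizhnik–Zamolodchikov equation and quantum groups [21].

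Finally, the space $V_j$ for $n$ spins is the direct sum of the spaces $V_{j'}$ for $n-1$ spins, with $j'=j\pm\frac12$. In this decomposition,

$$X_j=\bigoplus_{j'}\varphi_{j'j}\,X'_{j'},$$

up to the errors and final unitaries described in A.2. Let $N\to\infty$ and then $k_0\to\infty$. Each diagonal block of $X_jX_j^\dagger$ tends to the identity multiplied by

$$\frac{[2j+1]}{[2]\,[2j'+1]}\cdot\frac{[2j'+1]}{[2]^{n-1}}=\frac{[2j+1]}{[2]^n}.$$

This proves (10). ∎
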